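\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\let\Re\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Logarithmic Decay for Kelvin--Voigt Damping\\ without Carleman Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof that the energy of a wave equation with local
Kelvin--Voigt damping decays logarithmically, wherever the damping is placed.
Separation of variables yields a weighted inequality for the Helmholtz operator
in a ball. Averaging it over the balls inside the domain and using Hardy's
inequality, we obtain a global estimate, and from this a resolvent bound.
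The theorem of Robbiano and Zhang follows, in the sharp form due to Burq.

\vskip 4mm
\noindent{\bf Keywords.} wave equation; Kelvin--Voigt damping; logarithmic decay;
spherical harmonics; Hardy inequality

\vskip 4mm
\noindent{\bf AMS subject classification:} 35B40, 35L05, 35B60, 93D20
\end{abstract}

\section{Introduction}

This paper concerns the decay of waves in a medium of which only a part is
viscoelastic. The medium occupies a bounded connected open set
$\Omega\subset\R^d$ whose boundary $\Gamma$ is of class $C^2$, and the
displacement solves
\begin{equation}\label{system}
\left\{
\begin{array}{ll}
y_{tt}-\Div(\nabla y+a\nabla y_t)=0 & \text{in }(0,\infty)\times\Omega,\\[1mm]
y=0 & \text{on }(0,\infty)\times\Gamma,\\[1mm]
(y,y_t)|_{t=0}=Y_0 & \text{in }\Omega,
\end{array}\right.
\end{equation}
with $0\le a\in L^\infty(\Omega)$. Its energy is $\frac12\|(y,y_t)\|_\cH^2$, where
\[
\cH=H^1_0(\Omega)\times L^2(\Omega),\qquad
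\|(y_1,y_2)\|_\cH^2=\int_\Omega\big(|\nabla y_1|^2+|y_2|^2\big)\,dx .
\]
For $Y=(y,y_t)$ the system reads $Y'=\cA Y$, with
\[
\cA(y_1,y_2)=\big(y_2,\ \Div(\nabla y_1+a\nabla y_2)\big),\qquad
D(\cA)=\{Y\in\cH:\cA Y\in\cH\}.
\]
Green's formula shows that
\begin{equation}\label{diss}
\Re(\cA Y\,|\,Y)_\cH=-\int_\Omega a\,|\nabla y_2|^2\,dx,\qquad Y=(y_1,y_2)\in D(\cA).
\end{equation}
The equation $\cA Y=(f_1,f_2)$ amounts to $y_2=f_1$ and
$\Delta y_1=f_2-\Div(a\nabla f_1)\in H^{-1}(\Omega)$, so $\cA$ has a bounded inverse.
By the Lumer--Phillips theorem it generates a contraction semigroup $e^{t\cA}$.

When the damped region controls $\Omega$ geometrically, the rate of decay depends
on the regularity of $a$. It is exponential for suitably smooth coefficients
(\cite{LiuRao,BS2}) and can be only polynomial when $a$ jumps (\cite{BS1}).
Without a geometric condition, Ammari, Hassine and Robbiano \cite{AHR} obtained
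logarithmic decay for piecewise constant $a$. Robbiano and Zhang
\cite[Theorem 1.1]{RZ} treated every nonnegative $a\in C_0^\infty(\Omega)$,
$a\not\equiv0$. They proved the rate $[\log(t+2)]^{-4k/5}$ for data in $D(\cA^k)$,
by a Carleman estimate in a Weyl--H\"ormander calculus adapted to $a$.

The work closest to ours is that of Burq \cite{Burq20}, who gave a much shorter
proof, allowed bounded $a$, and reached the exponent $k$, which he showed to be
optimal in general. His idea, which we keep, is to regard the damping as a source
term in the Helmholtz equation. His proof quotes the Carleman estimates of Lebeau
and Robbiano \cite{LR}, and extends the resulting inequality to sources in $H^{-1}$
through an auxiliary absorbing potential and duality. It treats bounded frequencies
by Fredholm theory, compactness and unique continuation, and concludes with the
abstract decay theorem of \cite{Burq98} (see also \cite{BD}). We show that none
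of these tools is needed, and prove the same statement from textbook facts alone.

\begin{theorem}\label{th-main}
Let $0\le a\in L^\infty(\Omega)$, and assume that $a\ge a_0>0$ almost everywhere on
a non-empty open set $\omega\subset\Omega$. For every integer $k\ge1$ there is
$C_k>0$ such that
\begin{equation}\label{decay}
\|e^{t\cA}Y_0\|_\cH\le\frac{C_k}{[\log(t+2)]^{k}}\,\|\cA^kY_0\|_\cH,
\qquad t\ge0,\quad Y_0\in D(\cA^k).
\end{equation}
\end{theorem}

Any nonnegative $a\in C_0^\infty(\Omega)$ with non-empty support satisfies the
hypothesis, and $[\log(t+2)]^{-k}\le(\log2)^{-k/5}[\log(t+2)]^{-4k/5}$.
Hence Theorem~\ref{th-main} contains \cite[Theorem 1.1]{RZ}.

The proof has three steps. Section~2 lists the classical facts that we use and
computes two volumes. In Section~3 we estimate the Helmholtz operator in one ball
by separating variables, and pass to $\Omega$ by moving the ball. In Section~4 a
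change of unknown turns the resolvent equation into a Helmholtz equation with
source in $L^2$, and Plancherel's theorem gives the decay.

Several ingredients have a history. Theorem~\ref{th-helm} below is a known
consequence of \cite{LR}, and related estimates have also been derived from
three-ball inequalities in star-shaped neighborhoods of the boundary (\cite{AEWZ}).
The different behavior of low and high angular frequencies goes back to John
\cite{John}; see also \cite{BM,Isakov}. The weighted identity \eqref{id} is used as
in Agmon \cite{Agmon}. Propagating smallness along balls and discarding a thin
boundary layer are standard (\cite{ARRV}), as is the combination of a time cutoff
with Plancherel's theorem (\cite{BZ,HS}). Abstract reductions from damped to
undamped estimates can be found in \cite{CPSST}. We know of no earlier use of the
averaging argument by which we reach the boundary, nor of the change of unknown
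\eqref{corrector} in this problem. Unlike Carleman estimates, our method relies on
the Laplacian being Euclidean.

We write $\|\cdot\|_V$ and $(\cdot\,|\,\cdot)_V$ for the norm and scalar product of
$L^2(V)$, $|V|$ for Lebesgue measure, $B(c,r)$ for an open ball, and $B_r=B(0,r)$.
For $\lambda\in\R$ and $x\in\Omega$ we set
\[
L=\Delta+\lambda^2,\qquad \mu=1+|\lambda|,\qquad \delta(x)=\dist(x,\Gamma).
\]
The positive constants $C$, and those implied by $\lesssim$, do not depend on
$\lambda$, on the parameter $\tau\ge\mu$, or on the functions being estimated.
Since $\tau\ge\mu\ge1$, constant factors and powers of $\tau$ (or $\mu$) can be
absorbed into $e^{C\tau}$ (or $e^{C\mu}$).

\section{Preliminaries}

\subsection{Classical facts}

We use the following three results.
\begin{enumerate}
\item[(F1)] If $w\in H_0^1(\Omega)$ and $\Delta w\in L^2(\Omega)$, then
$w\in H^2(\Omega)$ (\cite[\S2.2.2]{Grisvard}).
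\item[(F2)] Hardy's inequality: $\|w/\delta\|_\Omega\lesssim\|\nabla w\|_\Omega$
for $w\in H^1_0(\Omega)$ (\cite[\S1.4.4]{Grisvard}).
\item[(F3)] Every polynomial on $\R^d$ is a finite sum of terms $|x|^{2j}h(x)$, with
$h$ a homogeneous harmonic polynomial. If $h$ has degree $m$, then
$-\Delta_Sh=m(m+d-2)h$ on the unit sphere $S$, and harmonics of different degrees are
orthogonal in $L^2(S)$ (\cite[Ch.~IV, \S2]{SW}). For $d=1$, read $S=\{\pm1\}$ and
$\Delta_S=0$.
\end{enumerate}

Let $V$ be $\Omega$ or a ball, let $w\in H^2(V)$, and let $\psi$ be a real Lipschitz
function with $\psi w\in H_0^1(V)$. Multiply $Lw$ by $\psi^2\overline w$ and
integrate by parts. Since
$\Re\big(\nabla w\cdot\nabla(\psi^2\overline w)\big)=|\nabla(\psi w)|^2-|w\nabla\psi|^2$,
we get
\begin{equation}\label{id}
\|\nabla(\psi w)\|_V^2=\lambda^2\|\psi w\|_V^2+\|w\nabla\psi\|_V^2
-\Re(\psi Lw\,|\,\psi w)_V .
\end{equation}

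\subsection{Balls near the boundary}

As $\Gamma$ is compact and $C^2$, we can fix $R_0>0$ such that, for every
$p\in\Gamma$ with inner unit normal $\nu$,
\begin{equation}\label{balls}
B(p+2R_0\nu,2R_0)\subset\Omega,\qquad B(p-R_0\nu,R_0)\cap\Omega=\emptyset .
\end{equation}
Let $K=\{c\in\Omega:\delta(c)\ge R_0\}$. Thus $c\in K$ exactly when
$B(c,R_0)\subset\Omega$.

\begin{lemma}\label{lem-vol}
Let $\alpha=(d+1)/2$. Uniformly for $x\in\Omega\setminus K$, with $\delta=\delta(x)$,
\[
|K\cap B(x,R_0)|\lesssim\delta^\alpha\lesssim|K\cap B(x,R_0-\delta/2)| .
\]
\end{lemma}

\begin{proof}
Put the origin at a point of $\Gamma$ nearest to $x$, so that $x=\delta\nu$ with
$0<\delta<R_0$. Write $c=R_0\nu+\zeta$ and $s=\zeta\cdot\nu$. We compare both sets
with cylinders of height of order $\delta$ and radius of order $\sqrt\delta$.

If $c\in K\cap B(x,R_0)$, then $|c+R_0\nu|\ge2R_0$ by \eqref{balls}, and
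$|c|<R_0+\delta$. Hence $|\zeta|^2+4R_0s\ge0$ and $|\zeta|^2+2R_0s<3R_0\delta$.
It follows that $|\zeta|^2<6R_0\delta$ and $|s|<3\delta/2$, which proves the first
inequality.

Now suppose $\delta/8\le s\le\delta/4$ and $|\zeta-s\nu|^2\le R_0\delta/8$. Then
$|\zeta|^2\le R_0\delta/4\le2R_0s$. This gives $|c-2R_0\nu|\le R_0$, so $c\in K$ by
\eqref{balls}. Moreover
\[
|c-x|^2\le(R_0-\delta)^2+\tfrac12(R_0-\delta)\delta+\tfrac14R_0\delta<(R_0-\delta/2)^2,
\]
which proves the second inequality.
\end{proof}

\section{Helmholtz estimate}

We first work in a ball, with no boundary condition. It will be important that the
first constant on the right of \eqref{ball} does not grow with $\tau$.

\begin{lemma}\label{lem-ball}
Let $0<\rho<R$. There is $C=C(d,\rho,R)$ such that, for all $w\in H^2(B_R)$,
$\lambda\in\R$ and $\tau\ge\mu$,
\begin{equation}\label{ball}
\|e^{\tau(R-|x|)}w\|_{B_R}\le2\|w\|_{B_R}+e^{C\tau}\big(\|Lw\|_{B_R}+\|w\|_{B_\rho}\big).
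\end{equation}
\end{lemma}

\begin{proof}
By density we may assume that $w$ is a polynomial. Using (F3), write $w=u+v$, where
$u$ collects the terms with $m(m+d-2)\le(3\tau R)^2$. The Laplacian of $|x|^{2j}h$
is a multiple of $|x|^{2j-2}h$. Hence $u\perp v$ and $Lu\perp Lv$ on every sphere
centered at $0$. In particular, none of the three norms on the right of
\eqref{ball} increases when $w$ is replaced by $u$ or $v$.

\emph{High frequencies.} Let $\psi=e^{\tau(R-|x|)}-1$. This function is radial,
vanishes on $\partial B_R$, and satisfies $|\nabla\psi|=\tau(\psi+1)$. With all
norms taken over $B_R$, the angular part of the gradient alone gives
$\|\nabla(\psi v)\|\ge3\tau\|\psi v\|$. So \eqref{id} yields
\[
9\tau^2\|\psi v\|^2\le\tau^2\|\psi v\|^2+2\tau^2\big(\|\psi v\|^2+\|v\|^2\big)
+\|\psi v\|^2+\|\psi Lv\|^2 .
\]
Thus $5\|\psi v\|^2\le2\|v\|^2+\|\psi Lv\|^2$, and therefore
\begin{equation}\label{high}
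\|e^{\tau(R-|x|)}v\|_{B_R}\le2\|v\|_{B_R}+e^{\tau R}\|Lv\|_{B_R}.
\end{equation}

\emph{Low frequencies.} In polar coordinates, regard $u$ as a function of $r$ with
values in $L^2(S)$. Then
\[
u''=Lu-\frac{d-1}{r}\,u'-\frac1{r^2}\Delta_Su-\lambda^2u,\qquad
\|\Delta_Su\|_S\le(3\tau R)^2\|u\|_S .
\]
So $U=(\tau u,u')$ satisfies $\|U'\|_S\le C\tau\|U\|_S+\|Lu\|_S$ on $[\rho/4,R]$.
By Gronwall's lemma,
\[
\|U(r)\|_S\le e^{C\tau}\big(\|U(s)\|_S+\|Lu\|_{B_R}\big),\qquad
\rho/4\le s\le\rho/2\le r\le R .
\]
Squaring and integrating in $s$ and $r$, we find
\[
\|u\|_{B_R}\le e^{C\tau}\big(\|u\|_{B_{\rho/2}}+\|\nabla u\|_{B_{\rho/2}}+\|Lu\|_{B_R}\big).
\]
Identity \eqref{id}, with a cutoff in $C_0^\infty(B_\rho)$ equal to $1$ on
$B_{\rho/2}$, gives
$\|\nabla u\|_{B_{\rho/2}}\lesssim\tau\|u\|_{B_\rho}+\|Lu\|_{B_\rho}$. Hence
\begin{equation}\label{low}
\|e^{\tau(R-|x|)}u\|_{B_R}\le e^{\tau R}\|u\|_{B_R}
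\le e^{C\tau}\big(\|Lu\|_{B_R}+\|u\|_{B_\rho}\big).
\end{equation}
Adding \eqref{high} and \eqref{low} proves \eqref{ball}.
\end{proof}

Next we move the ball through the interior of $\Omega$. From now on, $B_*$ is a
fixed open ball whose closure lies in $\omega$.

\begin{lemma}\label{lem-int}
Let $V\subset\Omega$ be compact. For every $M>0$ there is $C$ such that, for all
$w\in H^2(\Omega)$, $\lambda\in\R$ and $\tau\ge\mu$,
\begin{equation}\label{int}
\|w\|_V\le e^{-M\tau}\|w\|_\Omega+e^{C\tau}\big(\|Lw\|_\Omega+\|w\|_{B_*}\big).
\end{equation}
\end{lemma}

\begin{proof}
Call a measurable set $V\subset\Omega$ \emph{good} if the conclusion holds for it.
The ball $B_*$ is good. Measurable subsets of good sets are good, and so are finite
unions, because $M$ is arbitrary and $2e^{-\tau}<1$.

Suppose that $B(c,\rho)$ is good and $\rho<r<R=\delta(c)$. Lemma~\ref{lem-ball} in
$B(c,R)$, with $n\tau$ in place of $\tau$, gives
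\[
\|w\|_{B(c,r)}\le2e^{-n(R-r)\tau}\|w\|_\Omega
+e^{Cn\tau}\big(\|Lw\|_\Omega+\|w\|_{B(c,\rho)}\big),\qquad n\ge1 .
\]
Given $M$, fix $n$ with $n(R-r)\ge M+2$. Then bound the last norm by \eqref{int},
with $M+Cn+1$ in place of $M$. Since $2e^{-2}+e^{-1}<1$, the ball $B(c,r)$ is good.

The union $W$ of all good open balls is therefore a non-empty open set that
contains $B(c,\delta(c))$ whenever it contains $c$. This makes $W$ closed in
$\Omega$, so $W=\Omega$. Every compact subset of $\Omega$ is thus covered by
finitely many good balls.
\end{proof}

To reach the boundary, we average \eqref{ball} over all balls of radius $R_0$
contained in $\Omega$. This controls $w$ outside a layer of width of order $1/\tau$,
and Hardy's inequality controls it inside the layer.

\begin{theorem}\label{th-helm}
There is $C$ such that, for all $w\in H^2(\Omega)\cap H_0^1(\Omega)$ and
$\lambda\in\R$,
\begin{equation}\label{helm}
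\|\nabla w\|_\Omega\le e^{C\mu}\big(\|Lw\|_\Omega+\|w\|_{B_*}\big).
\end{equation}
\end{theorem}

\begin{proof}
Let $V=\{x\in\Omega:\delta(x)\ge R_0/2\}$, $J=\|Lw\|_\Omega+\|w\|_V$ and
$\tau\ge\mu$. For $c\in K$ we have $B(c,R_0/2)\subset V$, so Lemma~\ref{lem-ball}
gives, with $C$ independent of $c$,
\[
\int_{B(c,R_0)}e^{2\tau(R_0-|x-c|)}|w|^2\,dx\le8\int_{B(c,R_0)}|w|^2\,dx+e^{C\tau}J^2 .
\]
Integrate over $c\in K$ and use Fubini's theorem. On the left, keep only the pairs
with $x\notin K$ and $|x-c|<R_0-\delta(x)/2$, for which the weight is at least
$e^{\tau\delta(x)}$. On the right, the points $x\in K\subset V$ contribute at most
$CJ^2$. Lemma~\ref{lem-vol} then gives a constant $C_1$ such that
\begin{equation}\label{layer}
\int_{\Omega\setminus K}\delta^\alpha\big(e^{\tau\delta}-C_1\big)|w|^2\,dx\le e^{C\tau}J^2 .
\end{equation}
Choose $C_2$ so large that
\[
1\le s^\alpha(e^s-C_1)+C_2s^{-2}\qquad\text{for all }s>0 .
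\]
Take $s=\tau\delta(x)$, multiply by $|w|^2$ and integrate over $\Omega\setminus K$.
By \eqref{layer}, (F2) and $\|w\|_K\le J$, we obtain
\begin{equation}\label{absorb}
\|w\|_\Omega\le C_3\tau^{-1}\|\nabla w\|_\Omega+e^{C\tau}J .
\end{equation}
On the other hand, \eqref{id} with $\psi=1$ implies
\begin{equation}\label{grad}
\|\nabla w\|_\Omega\le\mu\|w\|_\Omega+\|Lw\|_\Omega .
\end{equation}
Fix $\tau=(1+2C_3)\mu$. Then \eqref{absorb} and \eqref{grad} give
$\|w\|_\Omega\le e^{C_4\tau}J$ for some constant $C_4$. By Lemma~\ref{lem-int} with
$M=C_4+1$,
\[
\|w\|_\Omega\le e^{-1}\|w\|_\Omega+e^{C\mu}\big(\|Lw\|_\Omega+\|w\|_{B_*}\big).
\]
Absorbing the first term on the right and using \eqref{grad} once more, we get
\eqref{helm}.
\end{proof}

\section{Resolvent estimate}

We now return to the damped system. Theorem~\ref{th-main} will be deduced from the
following a priori bound, which holds at all frequencies.

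\begin{theorem}\label{th-res}
Under the hypotheses of Theorem~\ref{th-main}, there is $C_0>0$ such that
\begin{equation}\label{res}
\|Y\|_\cH\le e^{C_0(1+|\lambda|)}\|(\cA-i\lambda)Y\|_\cH,\qquad
\lambda\in\R,\quad Y\in D(\cA).
\end{equation}
\end{theorem}

The dissipation \eqref{diss} only sees gradients, so we first put \eqref{helm} in
a matching form.

\begin{lemma}\label{lem-grad}
There is $C$ such that, for all $w\in H^2(\Omega)\cap H_0^1(\Omega)$ and
$\lambda\in\R$,
\[
\|\nabla w\|_\Omega\le e^{C\mu}\big(\|Lw\|_\Omega+\|\lambda\nabla w\|_\omega\big).
\]
\end{lemma}

\begin{proof}
By Poincar\'e's inequality, there is $\lambda_0>0$ with
$2\lambda_0\|w\|_\Omega\le\|\nabla w\|_\Omega$ on $H^1_0(\Omega)$. If
$|\lambda|\le\lambda_0$, then \eqref{id} with $\psi=1$ gives
$\|\nabla w\|_\Omega\lesssim\|Lw\|_\Omega$. If $|\lambda|>\lambda_0$, take a real
$\psi\in C_0^\infty(\omega)$ equal to $1$ on $B_*$, and rewrite \eqref{id} as
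\[
\lambda^2\|\psi w\|_\Omega^2=\|\psi\nabla w\|_\Omega^2
+\Re(2\nabla\psi\cdot\nabla w+\psi Lw\,|\,\psi w)_\Omega .
\]
Young's inequality yields
$\|w\|_{B_*}\le\|\psi w\|_\Omega\lesssim\|Lw\|_\Omega+\|\lambda\nabla w\|_\omega$,
and we conclude by Theorem~\ref{th-helm}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{th-res}]
Let $Y=(y_1,y_2)$ and $F=(f_1,f_2)=(\cA-i\lambda)Y$, that is,
\begin{equation}\label{reseq}
y_2=i\lambda y_1+f_1,\qquad
\Div(\nabla y_1+a\nabla y_2)+\lambda^2y_1=i\lambda f_1+f_2 .
\end{equation}
Set $\varepsilon=\|F\|_\cH+\|F\|_\cH^{1/2}\|Y\|_\cH^{1/2}$. By \eqref{diss},
$\int_\Omega a|\nabla y_2|^2dx=-\Re(F\,|\,Y)_\cH\le\varepsilon^2$. Since $a$ is
bounded and $a\ge a_0$ on $\omega$,
\[
\|a\nabla y_2\|_\Omega+\|\nabla y_2\|_\omega\lesssim\varepsilon .
\]
We move the damping term into the unknown by setting
\begin{equation}\label{corrector}
w=y_1+z,\qquad\text{where }z\in H_0^1(\Omega)\text{ solves }\Delta z=\Div(a\nabla y_2).
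\end{equation}
Then $\|\nabla z\|_\Omega\le\|a\nabla y_2\|_\Omega\lesssim\varepsilon$, and
\eqref{reseq} becomes
\[
i\lambda w=y_2-f_1+i\lambda z,\qquad Lw=\lambda^2z+i\lambda f_1+f_2 .
\]
In particular $w\in H^2(\Omega)\cap H_0^1(\Omega)$ by (F1). With Poincar\'e's
inequality, the two equations give
$\|\lambda\nabla w\|_\omega+\|Lw\|_\Omega\lesssim\mu^2\varepsilon$. Hence
$\|\nabla w\|_\Omega\le e^{C\mu}\varepsilon$ by Lemma~\ref{lem-grad}. Since $y_1=w-z$
and $y_2=i\lambda y_1+f_1$, it follows that
\[
\|Y\|_\cH\le e^{C\mu}\big(\|F\|_\cH+\|F\|_\cH^{1/2}\|Y\|_\cH^{1/2}\big).
\]
Young's inequality now gives \eqref{res}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{th-main}]
Let $Y_0\in D(\cA)$ and $T>0$. Define
\[
Z(t)=\sin(\pi t/T)\,e^{t\cA}Y_0,\qquad G(t)=\frac\pi T\cos(\pi t/T)\,e^{t\cA}Y_0
\qquad(0\le t\le T),
\]
and extend both by zero. Then $Z\in H^1(\R;\cH)\cap C(\R;D(\cA))$ and $Z'-\cA Z=G$.
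The Fourier transforms in $t$ therefore satisfy
$(i\lambda-\cA)\widehat Z(\lambda)=\widehat G(\lambda)$.

Let $\Lambda\ge1$. Using \eqref{res} when $|\lambda|\le\Lambda$, and
$i\lambda\widehat Z=\widehat G+\widehat{\cA Z}$ when $|\lambda|>\Lambda$, we find
\[
\|\widehat Z(\lambda)\|_\cH\le e^{2C_0\Lambda}\|\widehat G(\lambda)\|_\cH
+\Lambda^{-1}\|\widehat{\cA Z}(\lambda)\|_\cH,\qquad\lambda\in\R .
\]
By Plancherel's theorem, the same inequality holds for the norms of $Z$, $G$ and
$\cA Z$ in $L^2(\R;\cH)$. For $0\le t\le T$, contractivity gives
\[
\|e^{T\cA}Y_0\|_\cH\le\|e^{t\cA}Y_0\|_\cH\le\|Y_0\|_\cH,\qquad
\|\cA e^{t\cA}Y_0\|_\cH\le\|\cA Y_0\|_\cH .
\]
As $\sin(\pi t/T)$ and $\cos(\pi t/T)$ have the same norm in $L^2(0,T)$, we arrive at
\[
\|e^{T\cA}Y_0\|_\cH\le\frac{\pi e^{2C_0\Lambda}}{T}\|Y_0\|_\cH+\frac1\Lambda\|\cA Y_0\|_\cH .
\]
For $T\ge e^{4C_0}$ choose $\Lambda=(\log T)/(4C_0)$, so that
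$e^{2C_0\Lambda}=\sqrt T$. For smaller $T$ use contractivity. Since $\cA^{-1}$ is
bounded, we obtain
\[
\|e^{T\cA}\cA^{-1}\|_{\mathcal L(\cH)}\le\frac{C}{\log(T+2)},\qquad T\ge0 .
\]
Finally, $e^{t\cA}Y_0=\big(e^{(t/k)\cA}\cA^{-1}\big)^k\cA^kY_0$ for $Y_0\in D(\cA^k)$,
and $k\log(t/k+2)\ge\log(t+2)$. This proves \eqref{decay}.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Agmon} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of
Second-Order Elliptic Equations}, Princeton University Press, 1982.

\bibitem{ARRV} G. Alessandrini, L. Rondi, E. Rosset and S. Vessella, The stability
for the Cauchy problem for elliptic equations, \emph{Inverse Problems} 25 (2009),
123004.

\bibitem{AHR} K. Ammari, F. Hassine and L. Robbiano, Stabilization for the wave
equation with singular Kelvin--Voigt damping, \emph{Arch. Ration. Mech. Anal.} 236
(2020), 577--601.

\bibitem{AEWZ} J. Apraiz, L. Escauriaza, G. Wang and C. Zhang, Observability
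inequalities and measurable sets, \emph{J. Eur. Math. Soc.} 16 (2014), 2433--2475.

\bibitem{BD} C. J. K. Batty and T. Duyckaerts, Non-uniform stability for bounded
semi-groups on Banach spaces, \emph{J. Evol. Equ.} 8 (2008), 765--780.

\bibitem{BM} S. M. Berge and E. Malinnikova, On the three ball theorem for solutions
of the Helmholtz equation, arXiv:2009.09225.

\bibitem{Burq98} N. Burq, D\'ecroissance de l'\'energie locale de l'\'equation des
ondes pour le probl\`eme ext\'erieur et absence de r\'esonance au voisinage du
r\'eel, \emph{Acta Math.} 180 (1998), 1--29.

\bibitem{Burq20} N. Burq, Decays for Kelvin--Voigt damped wave equations I: the black
box perturbative method, \emph{SIAM J. Control Optim.} 58 (2020), 1893--1905;
arXiv:1904.08318.

\bibitem{BS1} N. Burq and C. Sun, Decay for the Kelvin--Voigt damped wave equation:
piecewise smooth damping, arXiv:2007.12994.

\bibitem{BS2} N. Burq and C. Sun, Decay rates for Kelvin--Voigt damped wave equations
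II: the geometric control condition, arXiv:2010.05614.

\bibitem{BZ} N. Burq and M. Zworski, Geometric control in the presence of a black
box, \emph{J. Amer. Math. Soc.} 17 (2004), 443--471.

\bibitem{CPSST} R. Chill, L. Paunonen, D. Seifert, R. Stahn and Yu. Tomilov,
Non-uniform stability of damped contraction semigroups, arXiv:1911.04804.

\bibitem{Grisvard} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains},
Pitman, 1985.

\bibitem{HS} B. Helffer and J. Sj\"ostrand, From resolvent bounds to semigroup
bounds, arXiv:1001.4171.

\bibitem{Isakov} V. Isakov, Increasing stability of the continuation for general
elliptic equations of second order, arXiv:1312.7600.

\bibitem{John} F. John, Continuous dependence on data for solutions of partial
differential equations with a prescribed bound, \emph{Comm. Pure Appl. Math.} 13
(1960), 551--585.

\bibitem{LR} G. Lebeau and L. Robbiano, Contr\^ole exact de l'\'equation de la
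chaleur, \emph{Comm. Partial Differential Equations} 20 (1995), 335--356.

\bibitem{LiuRao} K. Liu and B. Rao, Exponential stability for the wave equations with
local Kelvin--Voigt damping, \emph{Z. Angew. Math. Phys.} 57 (2006), 419--432.

\bibitem{RZ} L. Robbiano and Q. Zhang, Logarithmic decay of a wave equation with
Kelvin--Voigt damping, arXiv:1809.03196; \emph{Mathematics} 8 (2020), 715.

\bibitem{SW} E. M. Stein and G. Weiss, \emph{Introduction to Fourier Analysis on
Euclidean Spaces}, Princeton University Press, 1971.

\end{thebibliography}

\end{document}
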